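\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\MS}{\mathcal{M}S}
\newcommand{\MO}{\mathcal{M}O}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcomm\SO{\mathrm{SO}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
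\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Segre invariants in complete families]{Segre invariants in complete families of\\ symplectic and orthogonal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a symplectic or orthogonal bundle of rank $2n$ on a curve of genus $g$, and let $-t(V)/2$ be the largest degree of a rank $n$ isotropic subbundle. Choe and Hitching found the sharp upper bound on $t(V)$ and the dimensions of the resulting strata.

We show that the bound improves in complete families. Every closed subvariety of dimension $m$ of the moduli space contains a bundle for which $t(V)$ lies below $ng$ by an explicit amount proportional to $m$. For $m \le 35g$ the rate is optimal up to a factor independent of the rank and the genus. We obtain the exact bound for families whose only characteristic class is the theta class. Both results rest on a closed formula which gives the cohomology class of every stratum.
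\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g \ge 2$. By a classical theorem of Nagata, each ruled surface over $X$ has a section of self-intersection at most $g$. The least self-intersection of a section is the \textsl{Segre invariant}, and its level sets stratify the moduli space of rank two bundles \cite{LN}. Nagata's theorem has analogues for vector bundles of any rank \cite{Hir} and for principal bundles \cite{HN}. These results treat one bundle at a time. Our purpose is to show that a complete family of symplectic or orthogonal bundles has a member satisfying a stronger bound, with a gain which grows linearly with the dimension of the family.

We begin with notation. All bilinear forms take values in $\mathcal{O}_X$, and orthogonal bundles have trivial determinant. We write $\MS_X(2n)$ and $\MO_X(2n)$ for the loci of symplectic and orthogonal bundles in the moduli space of semistable vector bundles of rank $2n$. A subvariety is said to \textsl{contain} a semistable bundle if it contains its S-equivalence class. For a symplectic or orthogonal bundle $V$ of rank $2n$, put
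\[
t(V) := \min \{ -2 \deg E : E \subset V \text{ isotropic of rank } n \}.
\]
Throughout, ``resp.'' separates the symplectic case from the orthogonal case. We set
\[
s := n+1 \quad (\text{resp., } n-1), \qquad c(t) := \frac{s}{2}\big(n(g-1)-t\big).
\]
Choe and Hitching \cite[Theorems 1.1--1.3 and \S3]{CH} proved the following.
\begin{enumerate}
\item[(A)] One has $t(V) \le n(g-1)+1$ (resp., $n(g-1)+3$). In the orthogonal case $t(V)/2 \equiv w_2(V) \bmod 2$. For a general bundle in any component of the moduli space, $t(V)$ is the least even integer $\ge n(g-1)$ which this congruence allows.
\item[(B)] For even $t$ with $0<t<n(g-1)$, the stratum $\{t(V)=t\}$ is irreducible of codimension $c(t)$. Its general member is stable and has only one rank $n$ isotropic subbundle of degree $-t/2$.
\end{enumerate}

Let $\omega \in H^2(X)$ be the class of a point. For a family $\cV \to S \times X$, let $\Theta := \int_X c_2(\cV) \in H^2(S)$ be the theta class. We say that $\cV$ is \textsl{of theta type} if $S$ is a projective variety, $\Theta^{\dim S} \ne 0$, $c_2(\cV) = \Theta\,\omega$, and the higher Chern classes vanish in rational cohomology. In the orthogonal case we ask also that $\cV$ be oriented, with vanishing Euler class. A single bundle is a family of theta type. Other examples come from Hecke modifications and from Prym varieties (\S\ref{thetatype}). Our result for symplectic bundles is:

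\begin{theorem} \label{mainsymp} Let $n \ge 1$ and $g \ge 2$.
\begin{enumerate}
\item Every closed subvariety of $\MS_X(2n)$ of dimension $m$ contains a bundle $V$ with
\[
t(V) \ \le \ ng - \frac{1}{n+1} \min \left\{ \frac{m}{35}, \ g \right\}.
\]
For each $m \le \dim \MS_X(2n)$, there is a closed subvariety of dimension $m$ on which $t(V) \ge n(g-1) - \frac{2m}{n+1}$.
\item Consider a family of theta type and dimension $m$. For each even integer
\[
t \ \ge \ n(g-1) - \frac{2m}{n+1},
\]
some member satisfies $t(V) \le t$. This is sharp for every $m$.
\item For even $t$ with $0<t<n(g-1)$, the class of the closure of the stratum $\{t(V)=t\}$ in the moduli stack is given by formula \eqref{class}. The coefficient of $\Theta^{c(t)}$ in it is positive.
\end{enumerate}
\end{theorem}

For example, if $g > n(n+1)$ then a complete subvariety of the dense stratum has dimension at most $35n(n+1)$, although that stratum has dimension $n(2n+1)(g-1)$.

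The rank $n$ isotropic subbundles of an orthogonal bundle fall into two families, and an orientation singles out one of them. We assume that $n \ge 3$, so that $\SO_{2n}$ is simple.

\begin{theorem} \label{mainorth} Let $n \ge 3$ and $g \ge 2$.
\begin{enumerate}
\item Every closed subvariety of $\MO_X(2n)$ of dimension $m$ contains a bundle $V$ with
\[
t(V) \ \le \ ng - \frac{1}{n-1} \min \left\{ \frac{m}{49}, \ g \right\}.
\]
For each $m \le \dim \MO_X(2n)$, there is a closed subvariety of dimension $m$ on which $t(V) \ge n(g-1) - \frac{2m}{n-1}$.
\item Consider a family of theta type and dimension $m$. For each even integer $t \ge n(g-1) - \frac{2m}{n-1}$ with $t/2 \equiv w_2 \bmod 2$, some member satisfies $t(V) \le t$. This is sharp for every $m$ and both values of $w_2$.
\item For even $t$ with $0<t<n(g-1)$, formula \eqref{class} gives the class of the closure of the locus of oriented bundles which have a subbundle of degree $-t/2$ in the distinguished family. The coefficient of $\Theta^{c(t)}$ in it is positive.
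\end{enumerate}
\end{theorem}

In both theorems, the case $m=0$ of (2) is the bound in (A), and (3) refines the dimension formula in (B). We use (A) and (B) in the proofs. The bound in (2) fails for arbitrary complete families (Remark \ref{fails}). We do not determine the best constant in (1). For $m>35g$ (resp., $m>49g$), a range which occurs only when $n \ge 5$ (resp., $n \ge 6$), the gain in (1) is still at least $m/(sn(2n+1))$, but there we do not obtain the optimal dependence on $n$.

We comment on earlier work. Cheong, Choe and Hitching \cite{CCH1, CCH2} counted the maximal isotropic subbundles of a general bundle. For the bundles considered here, their numbers are given by the degree zero part of Theorem \ref{formula}. Hitching and Zamora \cite{HZ} have recently studied Segre stratifications for arbitrary reductive groups. We know of no earlier bound for complete families as in (1) and (2). Over $\pp^1$, Larson \cite{La1, La2} computed the classes of splitting loci and used them to prove existence theorems on Jacobians; part (2) is in the same spirit. In rank two, our generating series is close to that of Zagier \cite{Za} for the Mumford relations, and its general shape is that of the twisted partition functions of Nekrasov and Shatashvili \cite{NS}. The plan of bounding complete subvarieties through the vanishing of tautological classes follows Looijenga \cite{Lo}.

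In \S2 we describe the quantum cohomology of the two Grassmannians involved, and prove a vanishing criterion for graded algebras. This criterion is what makes the constants in (1) independent of $n$. In \S3 we construct classes supported on the strata and evaluate them on split bundles, by the localization method of Givental \cite{Gi}. In \S4 we deduce the classes of the strata, and in \S5 we prove the bounds.

\section{Isotropic Grassmannians and a vanishing criterion}

Cohomology has complex coefficients, and a class in $H^{2k}$ is said to have degree $k$. An inhomogeneous element \textsl{has degree at most $D$} if its components of degree $>D$ vanish.

\subsection{Quantum cohomology}

Let $G = \Sp_{2n}$ (resp., $\SO_{2n}$ with $n \ge 3$). Let $Y = G/P$ be the variety of $n$-dimensional isotropic subspaces of $\cc^{2n}$ (resp., one of its two components), with tautological bundle $U$. Put $\eta_k = c_k(U^*)$ and $h = \eta_1$. Then
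\[
N := \dim Y = ns/2 \qquad \text{and} \qquad c_1(Y) = sh .
\]
The ring $R = H^*_G(\mathrm{pt})$ is a polynomial ring on $c_2, c_4, \ldots, c_{2n}$ (resp., on $c_2, \ldots, c_{2n-2}$ and $\Pf = \eta_n$, where $c_{2n} = (-1)^n \Pf^2$). We call these generators the \textsl{basic classes}, and write $\hat R$ for the completion of $R$.

Let $QH = H^*_G(Y)[q]$ be the equivariant quantum cohomology ring, in which a curve of $h$-degree $e$ has weight $q^e$. Thus $\deg q = s$, and a line has weight $q$ (resp., $q^2$). Put $QH_1 = QH/(q-1)$. Choose dual homogeneous $R$-bases $\{\gamma_i\}$ and $\{\gamma^i\}$ of $H^*_G(Y)$. The \textsl{quantum Euler class} $\sE = \sum \gamma_i * \gamma^i$ is characterized by $\Tr(\gamma) = \int_Y \gamma * \sE$.

Set $\kappa = (-1)^n/4$ (resp., $(-1)^n 4$). A \textsl{half-system} is a set $\zeta = \{\zeta_1, \ldots, \zeta_s\}$ consisting of one element from each pair of opposite roots of $z^{2s} = \kappa$. The product $\zeta_1 \cdots \zeta_s$ equals $\epsilon^\zeta |\kappa|^{1/2}$ for a sign $\epsilon^\zeta$. Let $\cI$ be the set of half-systems with $\epsilon^\zeta = 1$ (resp., of all half-systems).

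For $\zeta \in \cI$ and $1 \le i \le s$, let $y_i \in \hat R$ be the solution with constant term $\zeta_i$ of
\begin{equation} \label{roots}
y^{2s} + c_2 y^{2s-2} + \cdots + c_{2n} y^{2s-2n} = \kappa .
\end{equation}
In the orthogonal case we add $y_n := \Pf/(y_1 \cdots y_{n-1})$. So there are $n' := n+1$ (resp., $n$) series $y_i$. Modulo terms of order two in the basic classes,
\begin{equation} \label{linear}
y_i \equiv \zeta_i - \frac{1}{2s} \sum_{j} c_{2j} \zeta_i^{1-2j} \qquad (i \le s),
\end{equation}
and the additional series satisfies $y_n \equiv \epsilon^\zeta \Pf/2$.

The next lemma is a form of the presentations in \cite{KT1, KT2, IMN}. We include a proof to fix the normalizations.

\begin{lemma} \label{split}
For each $\zeta \in \cI$ there is an $R$-algebra homomorphism $QH_1 \to \hat R$, written $\gamma \mapsto \gamma^\zeta$, which takes $\eta_k$ to the $k$th elementary symmetric function of the $y_i$. Together these give an isomorphism $QH_1 \otimes_R \hat R \cong \prod_{\cI} \hat R$. Moreover $\int_Y \gamma = \sum_\zeta \gamma^\zeta/\sE^\zeta$, and
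\[
\sE^\zeta = 2^n \prod_{i<j} (y_i+y_j) \qquad \Big( \text{resp., } \prod_{i<j}(y_i+y_j) \Big).
\]
\end{lemma}

\begin{proof}
Put $Q(z) = \sum \eta_k z^{n-k}$ and $p(z) = z^{2n} + c_2 z^{2n-2} + \cdots + c_{2n}$. For the classical product, $Q(z)Q(-z) = (-1)^n p(z)$. For degree reasons only lines contribute corrections to $Q(z) * Q(z')$. Their contribution is found by integrating each factor along a line, and integrating the product over the lines through a point.

A line consists of the subspaces containing a given isotropic subspace $H$ of dimension $n-1$ (resp., $n-2$). Integration along it takes $Q(z)$ to $Q_H(z)$ (resp., $2zQ_H(z)$), where $Q_H$ is formed from the Chern classes of $H^*$. In the symplectic case, let $x_i$ be the Chern roots of $U^*$. The integral of $Q_H(z)Q_H(z')$ over $H \subset U$ is then
\[
\sum_i \frac{Q(z)Q(z')}{(z+x_i)(z'+x_i)\prod_{j \ne i}(x_j-x_i)} ,
\]
which we evaluate by partial fractions. In the orthogonal case only the term $\int c_{n-2}(H^*)^2 = 1$ survives. Hence
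\begin{equation} \label{product}
Q(z)*Q(z') - Q(z)Q(z') = q\, \frac{Q(z)-Q(z')}{z-z'} \qquad (\text{resp., } 4q^2 zz').
\end{equation}

Map the ring $\mathcal{A}$ of symmetric polynomials in variables $y_1, \ldots, y_{n'}$ to $QH$ by sending $\prod (z+y_i)$ to $zQ(z) + q/2$ (resp., $Q(z)$). By \eqref{product},
\[
\prod (z^2-y_i^2) \mapsto z^2p(z) - \kappa q^2 \quad (\text{resp., } p(z) - \kappa q^2z^2),
\]
and $\prod y_i \mapsto q/2$ (resp., $\Pf$). So the subring $\mathcal{A}_0$ of polynomials invariant under even sign changes maps to $R[q]$. The resulting map $\mathcal{A} \otimes_{\mathcal{A}_0} R[q] \to QH$ is a surjection of free $R[q]$-modules of rank $2^{n'-1}$, and so is an isomorphism. The series $y_i$ satisfy these relations with $q=1$. Their constant terms give $2^{n'-1}$ distinct points, which proves the first two claims.

For $f \in \mathcal{A}$, the sum of $f/\prod_{i<j}(y_i+y_j)$ over all even sign changes lies in $\mathcal{A}_0$, since this is the Gysin map of an orthogonal Grassmannian. We obtain an $R[q]$-linear form of degree $-N$ on $QH$. At $q=0$ it is $2^n \int_Y$ (resp., $\int_Y$), by localization. Its values on the $\gamma_i$ do not involve $q$, because $\deg \gamma_i \le N$. The remaining claims follow.
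\end{proof}

\subsection{The vanishing criterion}

We need a variant of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

\begin{lemma} \label{SZ}
Let $\Phi \ne 0$ be a polynomial of degree at most $m$ in $\nu$ variables. Let $b \ge 1$, and let $\Sigma \subset \cc$ be a finite set with $|\Sigma| \ge \nu + b$. Then $\Phi$ has multiplicity at most $m/b$ at some point whose coordinates are distinct elements of $\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial. Choose $z^0 \in \Sigma$ for which the order $k$ of $\Phi$ along $z_1 = z^0$ is least. Then $\Phi = \Phi' \prod_{z \in \Sigma}(z_1-z)^k$, and the restriction of $\Phi'$ to $z_1 = z^0$ is nonzero of degree at most $m-kb$. Apply the induction hypothesis to this restriction and to $\Sigma \setminus \{z^0\}$. At the resulting point, $\Phi$ has multiplicity at most $k + (m-kb)/b$.
\end{proof}

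\begin{criterion} \label{crit}
Let $B$ be a finite-dimensional commutative graded algebra with $B_0 = \cc$, and let $r \ge 1$ be an integer. Let
\[
W(z) = \sum_{k \text{ odd}, \ 0<k<2rs} b_k z^k, \qquad b_k \in B_k .
\]
Let $W_*$ be zero (resp., a sum of at most $r$ homogeneous elements of distinct positive degrees). Suppose that the $b_k$ and the summands of $W_*$ generate $B$, and that
\[
\exp \Big( \sum_{i=1}^s W(\zeta_i^{-1}) + \epsilon^\zeta W_* \Big)
\]
has degree at most $D$ for every $\zeta \in \cI$. Then $B$ vanishes in degrees greater than $10rD$ (resp., $14rD$).
\end{criterion}

\begin{proof}
For $\varrho \in \cc^*$, multiplication by $\varrho^k$ on $B_k$ is an automorphism of $B$, which we call \textsl{rescaling}. We will use twice the fact that $\nu$ distinct power sums in $\nu$ variables are algebraically independent.

\textit{Step 1.} Assume that $W_* = 0$. Rescaling by a primitive $2s$th root of unity reverses the sign of a half-system, so the hypothesis holds for all half-systems. Let $\mu$ be the set of roots of $z^{2s} = \kappa^{-1}$. For any subset $I \subset \mu$, the element $\exp(2\sum_{z \in I} W(z))$ has degree at most $2D$. Indeed, since $W$ is odd we may discard opposite pairs from $I$, complete what is left in two opposite ways, and multiply the two exponentials.

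Put $\Sigma = \mu \cup 2\mu \cup \cdots \cup 3r\mu$, a set of $6rs$ elements, and $\nu = rs$. By rescaling, the element
\[
F(z_1, \ldots, z_\nu) = \exp \big( 2W(z_1) + \cdots + 2W(z_\nu) \big)
\]
has degree at most $6rD$ whenever the $z_i$ are distinct elements of $\Sigma$.

Suppose $B_m \ne 0$, and let $\ell$ be a nonzero linear form on $B$ which vanishes in all other degrees. Then $\Phi = \ell(F)$ is a homogeneous polynomial of degree $m$. It is nonzero, because the $b_k$ generate $B$ and the first $\nu$ odd power sums are algebraically independent. By Lemma \ref{SZ} with $b = 5rs$, some derivative of $\Phi$ of order $j \le m/(5rs)$ is nonzero at a point as above. The corresponding derivative of $F$ is $F$ times an element of degree at most $2rsj$. Thus
\[
m \ \le \ 6rD + 2rsj \ \le \ 6rD + 2m/5,
\]
and so $m \le 10rD$.

\textit{Step 2.} In the orthogonal case there are four half-systems of sign $1$ in which each root appears twice in total. To see this, start with $\zeta$ of sign $1$. If $s$ is even, take $\zeta, \zeta, -\zeta, -\zeta$. If $s$ is odd, divide $\zeta$ into three parts of odd size, and take $\zeta$ together with the three half-systems obtained by negating two of the parts. Multiplying the four exponentials, we find that $\exp(4W_*)$ has degree at most $4D$.

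A product of $r$ independent rescalings of $\exp(4W_*)$ has degree at most $4rD$. Hence the subalgebra generated by the summands of $W_*$ vanishes above degree $4rD$. By Step 1 applied to the quotient of $B$ by these summands, $B$ is generated over that subalgebra in degrees at most $10rD$.
\end{proof}

\section{Parameter spaces of isotropic subbundles}

In this section $X$ may have any genus $g \ge 0$. Fix a point $x_0 \in X$.

\subsection{Construction of the classes} \label{construction}

Let $\Bun_G$ be the stack of $G$-bundles on $X$, with universal vector bundle $\cV$. Its components $\Bun_G^\delta$ are indexed by $\delta = 0$ (resp., $\delta = w_2 \in \{0,1\}$). For $\phi \in \hat R$, we write $\phi(\cV)$ for the associated class on $\Bun_G \times X$, and simply $\phi$ for its restriction to $\Bun_G \times \{x_0\}$.

Let $\mathfrak{M}$ be the stack of nodal curves $C$ of arithmetic genus $g$ with a degree one map to $X$. Such a curve is $X$ with rational trees attached. The stack $\mathfrak{M}$ is smooth, and $C=X$ is a dense open point \cite[Propositions 2.4.1 and 4.4.1]{Ca}.

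Let $\cK_e$ parameterize a $G$-bundle together with a stable map over $X$, of $h$-degree $e$, from such a curve $C$ to the associated $Y$-bundle. The projection $\pi \colon \cK_e \to \Bun_G$ is proper, of Deligne--Mumford type. A $G$-bundle on $C$ descends to $X$ exactly when it is trivial on the trees, which is an open condition. So $\cK_e$ is open in the stack of pairs consisting of $C$ and a $P$-bundle on $C$, and is smooth over $\mathfrak{M}$; compare \cite{Ca} for Borel subgroups. The irreducible stack of $P$-bundles of degree $e$ on $X$ is therefore dense in $\cK_e$. By Riemann--Roch,
\[
\dim \Bun_G - \dim \cK_e = N(g-1) - se = c(2e).
\]

We denote the image of $\pi$ by $\cZ_{2e}$. It is closed and irreducible, of codimension at least $c(2e)$. It consists of the bundles with a rank $n$ isotropic subbundle of degree at least $-e$. In the orthogonal case the subbundle is to lie in the distinguished family, and $\delta \equiv e \bmod 2$.

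Let $\Lambda$ be the exterior algebra on $H^1(X)^*$, and let $\sigma \in \Lambda^1 \otimes H^1(X)$ be the canonical element. Then $\vartheta := \int_X \sigma^2 \in \Lambda^2$ is nondegenerate, so $\vartheta^j \ne 0$ for $j \le g$. Let $\rho$ be the projection from the universal curve to $\cK_e$. For $\gamma \in H^*_G(Y)$, we define
\[
Z_e(\gamma) := \pi_* \Big( \rho_*(\omega \gamma) \cdot \exp \rho_*(\sigma h) \Big) \ \in \ \Lambda \otimes H^*(\Bun_G).
\]
This class vanishes on the complement of $\cZ_{2e}$. Its component in $\Lambda^k$ has degree
\begin{equation} \label{degree}
N(g-1) - se + \deg \gamma + k/2.
\end{equation}
The component of $Z_e(1)$ in $\Lambda^0$ is $\pi_*[\cK_e]$.

\subsection{Split bundles}

Let $T \subset G$ be a maximal torus, and let $a_1, \ldots, a_n$ be a basis of its characters. Put $\ff = \cc(a_1, \ldots, a_n)$. Write $\partial_i = \partial/\partial a_i$, and $\partial_\lambda = \sum \lambda_i \partial_i$ for a cocharacter $\lambda$. The stack of $T$-bundles of degree $\lambda$ is $\Bun_T^\lambda \cong BT \times \Pic^0(X)^n$. The universal line bundles on $\Bun_T^\lambda \times X$ have Chern classes
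\[
\mathbf{a}_i = a_i + \beta_i + \lambda_i \omega, \qquad \beta_i \in H^1(\Pic^0(X)^n) \otimes H^1(X).
\]
For a function $\phi$ of the $a_i$, Taylor's formula gives
\begin{equation} \label{taylor}
\int_X \phi(\mathbf{a}) = \partial_\lambda \phi + \frac12 \sum_{i,j} \partial_i \partial_j \phi \int_X \beta_i \beta_j .
\end{equation}

\begin{lemma} \label{injective}
A class on $\Bun_G^\delta$ is zero if it vanishes on every $\Bun_T^\lambda$ which maps to $\Bun_G^\delta$.
\end{lemma}

\begin{proof}
The algebra $H^*(\Bun_G^\delta)$ is free graded-commutative on the K\"unneth components of the classes $\phi(\cV)$, where $\phi$ runs over the basic classes \cite{AB, HS}. These components restrict to $\phi(a)$, to the components of $\sum \beta_i \partial_i \phi$, and to \eqref{taylor}. A polynomial in them which vanishes for all $\lambda$ of type $\delta$ also vanishes when the $\lambda_i$ are indeterminates. The $\phi(a)$ are algebraically independent, so their Jacobian matrix is invertible over $\ff$. The classes of the last two kinds therefore generate $\ff \otimes H^*(\Pic^0(X)^n)[\lambda_1, \ldots, \lambda_n]$ freely over $\ff$. Hence the polynomial is zero.
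\end{proof}

\subsection{Integrals over configuration spaces}

Let $X[k]$ be the space of $k$-pointed stable maps of genus $g$ and degree one to $X$. It is smooth of dimension $k$, with evaluation maps $\ev_i$ and cotangent classes $\psi_i$. For a series $\phi(z) = \sum \phi_j z^j$, put $\hat\phi(z) = \sum \phi_j z^j/j!$.

\begin{lemma} \label{string}
Let $\tau(z)$ be a series whose coefficients are even and topologically nilpotent elements of $H^*(X) \otimes H$, where $H$ is a complete graded-commutative algebra. Define $u$ and $\Delta$ by $u = \hat\tau(u)$ and $\Delta = (1-\hat\tau'(u))^{-1}$. Then
\[
\sum_{k \ge 0} \frac{1}{k!} \int_{X[k]} \prod_{i=1}^k \ev_i^*\tau(\psi_i) = \big(\Delta|_{x_0}\big)^{2g-2} \exp \int_X u .
\]
If $\tau$ and three further series $\phi_1, \phi_2, \phi_3$ have even coefficients in $H$, then
\[
\sum_{k \ge 0} \frac{1}{k!} \int_{\overline M_{0,k+3}} \prod_{j=1}^3 \phi_j(\psi_j) \prod_{i=4}^{k+3} \tau(\psi_i) = \Delta \prod_{j=1}^3 \hat\phi_j(u).
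\]
\end{lemma}

\begin{proof}
Consider an insertion $\ev^*v$ with no cotangent class. Forgetting its marked point gives $\int_X v$ times the remaining integral, plus one term for each other marked point. In that term, the insertion at the point is multiplied by $v$ and its power of $\psi$ is lowered by one. Lowering powers corresponds to differentiating $\hat\tau$.

It follows that along the path $\hat\tau_\varrho(z) = \hat\tau(z+\varrho u) - \varrho u$, the first sum is multiplied by $\exp(-\varrho \int_X u)$. At $\varrho=1$ the constant coefficient is zero and the linear coefficient is $\hat\tau'(u)$. Since $\dim X[k] = k$, only the integrals
\[
\int_{X[k]} \psi_1 \cdots \psi_k = (2g-2)(2g-1) \cdots (2g-3+k)
\]
then contribute; their values come from the dilaton equation. Summing the binomial series gives $(\Delta|_{x_0})^{2g-2}$.

The second sum is constant along the same path, provided $\hat\phi_j(z)$ is replaced by $\hat\phi_j(z+\varrho u)$. We conclude as before, using $\int \psi_4 \cdots \psi_{k+3} = k!$.
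\end{proof}

\subsection{Localization}

The algebra $QH \otimes_{R[q]} \ff(q)$ is \'etale over $\ff(q)$, so the derivations $\partial_i$ and $q\partial_q$ extend to it. The elements $\sS_\lambda$ below are the equivariant Seidel elements; compare \cite{Se}. We write $\sS_j$ when $\lambda$ is the $j$th basis cocharacter.

\begin{proposition} \label{abelian}
There are elements $\sS_\lambda \in QH[q^{-1}] \otimes_R \cc[a_1, \ldots, a_n]$, homogeneous of degree zero and invertible over $\ff(q)$, with the following properties.
\begin{enumerate}
\item $q\partial_q \sS_\lambda = (\partial_\lambda h)\, \sS_\lambda$.
\item At $a=0$, the element $\sS_\lambda$ is $1$ if $\lambda$ has type $\delta=0$, and is $\eta_{n-1}/(2q)$ if $\lambda$ has type $\delta=1$.
\item The restriction of $\sum_e q^e Z_e(\gamma)$ to $\Bun_T^\lambda$ is
\[
\Tr \Big( \gamma\, \sE^{g-1} \sS_\lambda \exp \int_X \Big( \frac12 \sum_{i,j} \beta_i\beta_j \frac{\partial_i \sS_j}{\sS_j} + \sigma \sum_i \beta_i \partial_i h + \frac12 \sigma^2 q\partial_q h \Big) \Big).
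\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $w \in Y^T$, and let $\eu_w = \prod \alpha$ be the product of the weights $\alpha$ of $T_wY$. Consider the components $\Gamma$ of the fixed loci $\overline M_{0,1}(Y,e)^T$, for $e>0$, along which the marked point maps to $w$ and lies on a noncontracted component. Let $N_\Gamma$ be the normal bundle, and let $\chi_\Gamma \ne 0$ be the weight of the tangent line at the marked point. Define
\[
\tau_w(z) = \sum_\Gamma \frac{q^e\, \eu_w}{\chi_\Gamma - z} \int_\Gamma \frac{1}{\eu(N_\Gamma)} \ \in \ q\,\ff[[q,z]].
\]
Define $\gamma_w(z)$ as $\gamma|_w$ plus the same sum for maps with a second marked point, at which $\gamma$ is inserted.

By localization, $\tau_w$ and $\gamma_w - \gamma|_w$ are obtained from the descendant series
\[
\sum_{e>0} q^e \Big\langle \frac{[w]}{-z-\psi} \Big\rangle_{0,e} \quad \text{and} \quad \sum_{e>0} q^e \Big\langle \frac{[w]}{-z-\psi}, \gamma \Big\rangle_{0,e}
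\]
by deleting the polar parts at $z=0$. This is because $\psi$ is nilpotent on the other fixed components. The string and divisor equations now give
\begin{equation} \label{divisor}
\hat 1_w = 1 - \hat\tau_w' \qquad \text{and} \qquad \hat h_w = h|_w \, \hat 1_w + q\partial_q \hat\tau_w .
\end{equation}
Let $u_w$ and $\Delta_w$ be associated with $\tau_w$ as in Lemma \ref{string}, and put $\gamma(w) := \Delta_w \hat\gamma_w(u_w)$. By \eqref{divisor},
\begin{equation} \label{eigen}
1(w) = 1 \qquad \text{and} \qquad h(w) = h|_w + q\partial_q u_w .
\end{equation}

In a fixed three-pointed stable map of genus zero, the component where the paths between the marked points meet is contracted to some $w$. So localization and the second formula of Lemma \ref{string} give
\[
\int_Y \gamma * \gamma' * \gamma'' = \sum_w \frac{\gamma(w)\gamma'(w)\gamma''(w)}{\eu_w \Delta_w^2} .
\]
The linear forms $\gamma \mapsto \gamma(w)$ are independent, as one sees modulo $q$. Comparing the triples $(\gamma, \gamma', \gamma'')$ and $(\gamma*\gamma', 1, \gamma'')$ shows that they are multiplicative. Thus they are the characters of $QH$ over $\ff((q))$, and $\sE(w) = \eu_w \Delta_w^2$.

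\textit{Step 2.} The relative tangent complex of $\cK_e$ over $\mathfrak{M} \times \Bun_G$ is $R\rho_*$ of the vertical tangent bundle. Therefore the restriction of $Z_e(\gamma)$ to $\Bun_T^\lambda$ is computed by the $T$-equivariant virtual class of the space of stable maps over $\Pic^0(X)^n$. We apply virtual localization \cite{GP}.

A fixed map sends $X$ to the section defined by some $w$. It consists of a point of some $X[k]$, with trees as in Step 1 attached at marked points. The contribution of a tree is obtained by substituting $\mathbf{a}$ for $a$. If the trees have degrees $e_i$, then $\rho_*(\sigma h)$ restricts to $\int_X \sigma\, h|_w(\mathbf{a}) + \sum e_i \ev_i^* \sigma$. The second term has the effect of substituting $q\exp\sigma$ for $q$.

The insertion $\omega\gamma$ is recorded by replacing $\tau_w$ with $\tau_w + \varepsilon\omega\gamma_w$, where $\varepsilon^2=0$, and taking the coefficient of $\varepsilon$. This replacement adds $\varepsilon \omega \gamma(w)$ to $u_w$ and does not change $\Delta_w|_{x_0}$. The section itself has degree $\partial_\lambda h|_w$. By Grothendieck--Riemann--Roch, the inverse Euler class of the derived direct image of its normal bundle is
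\[
\prod_\alpha \alpha^{g-1-\partial_\lambda \alpha} \exp \Big( -\frac{1}{2\alpha} \int_X \alpha(\beta)^2 \Big).
\]
By Lemma \ref{string}, the total contribution of $w$ is this class multiplied by
\[
q^{\partial_\lambda h|_w}\, \gamma(w)\, \Delta_w^{2g-2} \exp \int_X \Big( \sigma\, h|_w(\mathbf{a}) + u_w(\mathbf{a}, q\exp\sigma) \Big).
\]
Define $\sS_\lambda$ over $\ff((q))$ by
\[
\sS_\lambda(w) = q^{\partial_\lambda h|_w} \exp(\partial_\lambda u_w) \prod_\alpha \alpha^{-\partial_\lambda \alpha}.
\]
Then (1) follows from \eqref{eigen}. Expanding the contribution of $w$ by \eqref{taylor} and \eqref{eigen} gives (3).

\textit{Step 3.} The element $\sS_\lambda$ does not depend on $X$. For $X = \pp^1$, statement (3) reads $\sum q^e Z_e(\gamma) = \int_Y \gamma * \sS_\lambda$. Here $e$ is bounded below, and it is bounded above by \eqref{degree}. So $\sS_\lambda$ is polynomial in $a$ and $q^{\pm 1}$, and has degree zero.

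Its value at $a=0$ is given by classes in $H^0(\Bun_G^\delta)$, and so depends only on $\delta$. Clearly $\sS_\lambda = 1$ for $\lambda=0$. For $\delta = 1$, use the orthogonal bundle $\mathcal{O}(1) \oplus \mathcal{O}^{2n-2} \oplus \mathcal{O}(-1)$. For degree reasons only $e=-1$ contributes. The subbundles in question are the sums of $\mathcal{O}(1)$ and a constant isotropic subspace. They are unobstructed, and evaluation at $x_0$ identifies them with the Schubert variety of subspaces containing a given vector. This variety has class $\eta_{n-1}/2$.
\end{proof}

\section{Classes of the Segre strata}

From now on $g \ge 2$. For $\zeta \in \cI$, decompose $h^\zeta = y_1 + \cdots + y_{n'}$ into homogeneous parts $h_k^\zeta \in R$, noting that $h^\zeta_1 = 0$. Set
\[
\Omega^\zeta := -s \sum_{k \ge 2} \frac{1}{k-1} \int_X h_k^\zeta(\cV) \qquad \text{and} \qquad A^\zeta := \sum_{k \ge 2} k\, h_k^\zeta .
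\]

\begin{theorem} \label{formula}
In the completed cohomology of $\Bun_G^\delta$, tensored with $\Lambda$,
\[
\sum_e Z_e(\gamma) = \sum_{\zeta \in \cI} (\epsilon^\zeta)^\delta\, \gamma^\zeta\, (\sE^\zeta)^{g-1} \exp \Big( \Omega^\zeta + \int_X \sigma\, h^\zeta(\cV) + \frac{h^\zeta - A^\zeta}{2s}\, \vartheta \Big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{injective} we may restrict to $\Bun_T^\lambda$. The trace in Proposition \ref{abelian} can be computed over any field extension of $\ff(q)$ which splits the algebra and carries the derivations. We take the fraction field of $\cc[q^{\pm 1/s}][[a_1, \ldots, a_n]]$. By Lemma \ref{split} and homogeneity, the characters over this field are indexed by $\cI$, and take $h$ to $\sum_k h_k^\zeta q^{(1-k)/s}$.

The value of $\sS_\lambda$ at $\zeta$ is a series whose term of degree $k$ in $a$ is proportional to $q^{-k/s}$. By Proposition \ref{abelian} (2), its constant term is $(\epsilon^\zeta)^\delta$. The differential equation in Proposition \ref{abelian} (1) then forces it to be
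\[
(\epsilon^\zeta)^\delta \exp (\partial_\lambda \mathcal{W}), \qquad \text{where} \quad \mathcal{W} = -s \sum_{k \ge 2} \frac{h_k^\zeta}{k-1}\, q^{(1-k)/s}.
\]
Substitute this in Proposition \ref{abelian} (3) and put $q=1$. By \eqref{taylor}, the terms involving $\mathcal{W}$ add up to $\int_X \mathcal{W}(\mathbf{a}) = \Omega^\zeta$. Finally, $q\partial_q h$ becomes $(h^\zeta - A^\zeta)/s$.
\end{proof}

\begin{corollary} \label{classes}
For even $t$ with $0<t<n(g-1)$,
\begin{equation} \label{class}
[\cZ_t] \ = \ \Big[ \sum_{\zeta \in \cI} (\epsilon^\zeta)^{t/2}\, (\sE^\zeta)^{g-1} \exp \Omega^\zeta \Big]_{c(t)},
\end{equation}
where $[\ \cdot\ ]_c$ denotes the component of degree $c$.
\end{corollary}

\begin{proof}
By (B), the fibre of $\pi$ over a general point of $\cZ_t$ is one point. As $\cK_{t/2}$ is smooth and irreducible, $\pi_*[\cK_{t/2}] = [\cZ_t]$. By \eqref{degree}, different values of $e$ contribute to Theorem \ref{formula} in different degrees.
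\end{proof}

\begin{remark}
For $n=1$ we have $h^\zeta = \pm\sqrt{1-c_2}$ and $\sE^\zeta = 2h^\zeta$. So $[\cZ_t]$ is the component of degree $g-1-t$ of
\[
2^g (1-c_2)^{(g-1)/2} \exp \Big( \Theta + \frac{1}{12} \int_X c_2(\cV)^2 + \cdots \Big).
\]
The constant term is the classical number $2^g$ of maximal line subbundles, and a stratum of codimension one has class $2^g\Theta$.
\end{remark}

By \eqref{linear}, the degree one part of $\Omega^\zeta$ is $\xi^\zeta \Theta$, where $\xi^\zeta = \frac12 \sum_{i \le s} \zeta_i^{-1}$. In the rest of this section we work in the nonequivariant quantum cohomology ring at $q=1$. Its characters are the constant terms of those in Lemma \ref{split}. The numbers $\epsilon^\zeta$ and $\xi^\zeta$ are the values of
\[
\epsilon = 1, \quad \xi = \eta_n \qquad \big( \text{resp., } \epsilon = \eta_{n-1}/2, \quad \xi = \eta_{n-2} * \eta_{n-1}/8 \big).
\]

\begin{proposition} \label{positive}
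Let $e$ be an integer, and let $j, k \ge 0$ be integers with $k - j = c(2e)$. Then
\[
M_e(j,k) := \Tr \big( \epsilon^e\, \sE^{g-1} h^j \xi^k \big) > 0 .
\]
\end{proposition}

\begin{proof}
Write $\gamma \succeq \gamma'$ if $\gamma - \gamma'$ is a nonnegative combination of Schubert classes. The quantum structure constants are nonnegative. So the classes $\succeq 0$ are closed under products and have nonnegative trace. They include $\epsilon$, $\sE$, $h$ and $\xi$.

Schur polynomials in the globally generated bundle $U^*$ are $\succeq 0$, whence $h * \eta_i \succeq \eta_{i+1}$. By \eqref{product}, also $h * \eta_n \succeq 1$ (resp., $\eta_{n-1} * \eta_{n-1} \succeq 4$). In both cases
\[
h * \xi \succeq 1/2 \qquad \text{and} \qquad h^s \succeq \epsilon .
\]
The first inequality reduces us to the cases $j=0$ and $k=0$.

Since the $\zeta_i$ have equal absolute value, the complex conjugate of $\xi^\zeta$ is a fixed positive multiple of $h^\zeta$, and the conjugate of $\sE^\zeta$ is $(\epsilon^\zeta)^n \sE^\zeta$. So $M_e(0,k)$ is a positive multiple of $M_{n(g-1)-e}(k,0)$. We may therefore assume that $k=0$. Using $h^s \succeq \epsilon$, we may further assume that $j<s$; that is, $n(g-1) \le 2e \le n(g-1)+1$.

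By (A), a general fibre $M$ of $\pi \colon \cK_e \to \Bun_G^\delta$ is now nonempty and consists of sections. It is smooth and complete of dimension $j$. Evaluation at $x_0$ is finite on $M$, because by the rigidity lemma a complete connected family of sections through one point is constant. The degree zero part of Theorem \ref{formula} gives $M_e(j,0) = \int_M \ev_{x_0}^* h^j > 0$.
\end{proof}

\noindent \textit{Proof of Theorems \ref{mainsymp} (3) and \ref{mainorth} (3).} The closure in question is the irreducible substack $\cZ_t$, whose class is given by Corollary \ref{classes}. In terms of the free generators of $H^*(\Bun_G^\delta)$, the coefficient of $\Theta^{c(t)}$ is $M_{t/2}(0,c(t))/c(t)!$. This is positive by Proposition \ref{positive}. \qed

\section{Complete families of symplectic and orthogonal bundles}

\subsection{Arbitrary subvarieties of the moduli space}

\begin{theorem} \label{bound}
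Let $S$ be a closed subvariety of $\MS_X(2n)$ (resp., $\MO_X(2n)$). Let $t_0$ be the least value of $t(V)$ among the bundles contained in $S$, and put $D = \frac{s}{2}(ng-t_0)$. If $g>2D$, then
\[
\dim S \le 70D \qquad (\text{resp., } \dim S \le 98D).
\]
\end{theorem}

\begin{proof}
Note that $D$ is an integer, and that $D \ge 0$ by (A).

\textit{Step 1.} We first check that all the bundles in $S$ are stable $G$-bundles. Otherwise some $V$ in $S$ has an isotropic subbundle $H \ne 0$ of degree zero. Applying (A) to $H^\perp/H$, we find that $t(V)$ is at most $(n-1)(g-1)+1$ (resp., $(n-1)(g-1)+3$). This is at most $ng-g/2$, whereas $t_0 > ng - g/s \ge ng - g/2$.

The moduli space of $G$-bundles is finite over $\MS_X(2n)$ (resp., $\MO_X(2n)$). Choose a subvariety $S'$ of it which lies over $S$ and has the same dimension. By stability, $S'$ is the coarse space of a Deligne--Mumford substack of some $\Bun_G^\delta$. So classes on $\Bun_G^\delta$ restrict to $H^*(S')$. The class $\Theta$ is ample on $S'$, and hence $\Theta^{\dim S} \ne 0$. Moreover $Z_e(\gamma)$ restricts to zero whenever $2e<t_0$.

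\textit{Step 2.} We next extract relations. Filter $QH_1 \otimes_R H^*(S') \otimes \Lambda$ by total degree, counting $\Lambda^k$ with degree $-k/2$. This increasing filtration is multiplicative. By \eqref{degree}, the element
\[
\Psi(\sigma) := \sum_{e,i} Z_e(\gamma_i)\, \gamma^i
\]
has filtration degree at most $Ng - st_0/2 = D$. By Lemma \ref{split} and Theorem \ref{formula}, its components are
\[
\Psi(\sigma)^\zeta = (\epsilon^\zeta)^\delta (\sE^\zeta)^g \exp \Big( \Omega^\zeta + \int_X \sigma\, h^\zeta(\cV) + \frac{h^\zeta - A^\zeta}{2s}\, \vartheta \Big).
\]
The product $\Psi(\sigma)\Psi(-\sigma)\exp(-h\vartheta/s)$ has filtration degree at most $2D$, and its components are $(\sE^\zeta)^{2g} \exp(2\Omega^\zeta - A^\zeta\vartheta/s)$. Recall that $\vartheta^j \ne 0$ for $j \le g$. We conclude that the elements of $QH_1 \otimes_R H^*(S')$ with components
\begin{equation} \label{relations}
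(\epsilon^\zeta)^\delta (\sE^\zeta)^g \exp \Omega^\zeta \qquad \text{and} \qquad (\sE^\zeta)^{2g} \exp(2\Omega^\zeta)\, (A^\zeta)^j \quad (j \le g)
\end{equation}
have coordinates, in the basis $\{\gamma^i\}$, of degree at most $D$ and at most $2D+j$ respectively.

\textit{Step 3.} We construct a subalgebra with few generators which contains the $\Omega^\zeta$. Take the orthogonal case first, and put $v_i = \prod_{j \ne i} y_j$. Each pair $(y_i,v_i)$, for $1 \le i \le n$, solves the equations
\[
f(y) + (-1)^n v^2 = \kappa, \qquad yv = \Pf,
\]
where $f(y) = y^{2s} + c_2y^{2s-2} + \cdots + c_{2s}$. Their Jacobian is $J = yf'(y) - 2(-1)^nv^2$. The constant term of $(y_i, v_i, J)$ is $(\zeta_i, 0, 2s\kappa)$ for $i \le s$, and is $(0, 2\epsilon^\zeta, -2\kappa)$ for $i=n$. In particular $J$ is a unit at each solution.

By implicit differentiation, the first and second derivatives of $y_i$ with respect to the basic classes are polynomials in $(y_i,v_i)$ over $R$, divided by $J^3$. These polynomials do not depend on $i$ or $\zeta$. They are odd under $(y,v) \mapsto (-y,-v)$, and homogeneous when $\deg y = 1$ and $\deg v = s$. For a basic class $\phi$, the difference $\phi(\cV) - \phi$ has positive degree along $X$, so any product of three such differences vanishes. Taylor's formula therefore gives
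\[
\int_X y_i(\cV) = \frac{L(y_i,v_i)}{J(y_i,v_i)^3},
\]
for a single odd polynomial $L$ over $H^{2*}(S')$, homogeneous of total degree $6s$. After replacing $yv$ by $\Pf$, we may write
\[
L(y,v) = \sum_{k \text{ odd}, \ 0<k<6s} l_k\, y^{6s-k} + \sum_{j=1,3,5} l'_j\, v^{6-j},
\]
with $\deg l_k = k$ and $\deg l'_j = js$. The same holds in the symplectic case, without $v$ and the $l_j'$. There we take $f$ to be the left side of \eqref{roots}, and $J = yf'(y)$.

Let $B \subset H^{2*}(S')$ be the graded subalgebra generated by the image of $R$, the $l_k$ and the $l'_j$. Let $\fa \subset B$ be the ideal generated by the basic classes. The algebra $B$ contains the classes $\int_X y_i(\cV)$, hence also the $\Omega^\zeta$, and by \eqref{linear} it contains $\Theta$. Substituting the constant terms listed above, we obtain
\begin{equation} \label{shape}
\Omega^\zeta \equiv \sum_{i=1}^s W(\zeta_i^{-1}) + \epsilon^\zeta W_* \pmod{\fa}.
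\end{equation}
Here the coefficients of $W$ are nonzero multiples of the $l_k$, and the summands of $W_*$ are nonzero multiples of the $l'_j$.

\textit{Step 4.} We pass to $\bar B = \bigoplus_j \fa^j/\fa^{j+1}$, which has the same top degree as $B$. The matrix $((\gamma^i)^\zeta)$ is invertible over $\hat R$. So if the components of an element lie in $\fa^j$, then its coordinates do too, and modulo $\fa^{j+1}$ the components are $\cc$-linear combinations of the coordinates. Let $\bar\Omega^\zeta \in B/\fa$ and $\bar A^\zeta \in \fa/\fa^2$ be the classes of $\Omega^\zeta$ and $A^\zeta$. Since $\sE^\zeta$ has nonzero constant term, \eqref{relations} shows that in $\bar B$:
\begin{enumerate}
\item[(i)] $\exp \bar\Omega^\zeta$ has degree at most $D$;
\item[(ii)] $\exp(2\bar\Omega^\zeta) (\bar A^\zeta)^j$ has degree at most $2D+j$, for $j \le g$.
\end{enumerate}
Put $b = 10$ (resp., $14$). By (i), \eqref{shape} and Criterion \ref{crit} with $r=3$, the subalgebra $B/\fa$ of $\bar B$ vanishes above degree $3bD$.

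Let $B'$ be the quotient of $\bar B$ by the ideal generated by the positive degree part of $B/\fa$. It is generated by the images of the basic classes in $\fa/\fa^2$. Give it a new grading, in which an element of $\fa^j/\fa^{j+1}$ of degree $k$ has \textsl{weight} $k-j$. By (ii), $(\bar A^\zeta)^j$ has weight at most $2D$ in $B'$ for $j \le g$. All the components of $\bar A^\zeta$ have positive weight. As $2D+1 \le g$, it follows that $(\bar A^\zeta)^{2D+1} = 0$. Hence $\exp \bar A^\zeta$ has weight at most $2D$.

By \eqref{linear},
\[
\bar A^\zeta = -\frac1s \sum_{i=1}^s \sum_j j\, c_{2j}\, \zeta_i^{1-2j} \ + \ \frac{n}{2}\, \epsilon^\zeta \Pf ,
\]
where $c_{2j}$ runs over the basic Chern classes and the last term is absent in the symplectic case. The class $c_{2j}$ has weight $2j-1<2s$. So Criterion \ref{crit} with $r=1$ shows that $B'$ vanishes above weight $2bD$. Each generator has degree at most twice its weight, so $B'$ vanishes above degree $4bD$.

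Thus $\bar B$ is generated over $B/\fa$ in degrees at most $4bD$, and so $B$ vanishes above degree $7bD$. Since $0 \ne \Theta^{\dim S} \in B$, the theorem follows.
\end{proof}

\noindent \textit{Proof of Theorems \ref{mainsymp} (1) and \ref{mainorth} (1).} By Theorem \ref{bound}, the number $s(ng-t_0) = 2D$ is at least $g$, or else at least $m/35$ (resp., $m/49$). This is the upper bound.

For the second assertion, let $t$ be even with $0 \le t < n(g-1)$. The semistable bundles in $\cZ_t$ define a locus of codimension at least $c(t)$ in the moduli space. For $t>0$ this follows from (B) and the irreducibility of $\cZ_t$. For $t=0$ the bundles are S-equivalent to sums $E \oplus E^*$, and the codimension is at least $2N(g-1)-1 \ge c(0)$. A general complete intersection of dimension $m$ misses all these loci with $c(t)>m$. So $c(t(V)) \le m$ for every $V$ which it contains. \qed

\subsection{Families of theta type} \label{thetatype}
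\mbox{}

\noindent \textit{Proof of Theorems \ref{mainsymp} (2) and \ref{mainorth} (2).} Write $t=2e$. The hypothesis on $t$ says that $j := m - c(t) \ge 0$. Expand the quantum power $h^j$ as $\sum_k q^k \phi_k$, where $\phi_k \in H^*_G(Y)$ has degree $j-sk$. Apply Theorem \ref{formula} to $\gamma = \sum \phi_k$, and take the component in $\Lambda^0$.

For a family of theta type the basic classes vanish on $S \times \{x_0\}$, and $\Omega^\zeta$ pulls back to $\xi^\zeta\Theta$. In degree $m$ we obtain
\[
\sum_{k \ge 0} Z_{e-k}(\phi_k) \big|_S = M_e(j,m)\, \frac{\Theta^m}{m!},
\]
which is nonzero by Proposition \ref{positive}. Hence the family meets $\cZ_{2(e-k)}$ for some $k \ge 0$, as required.

To prove sharpness, let $\ell \cong \pp^1$ be the Schubert curve in the affine Grassmannian of $G$. Take a $G$-bundle of the given topological type, with formal trivializations at $m$ distinct points. Regluing at these points gives a family over $\ell^m$. It is constant away from the points, so each basic class of the family is a sum of classes pulled back from the $m$ surfaces $\ell \times X$. The class $\Theta$ is ample on $\ell^m$. Thus the family is of theta type.

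Only finite jets of the trivializations matter. For each point of $\ell^m$, regluing is a smooth map from the stack of our initial data to $\Bun_G$. So for general data, the family misses any given closed substack of codimension greater than $m$. Apply this to $\cZ_t$ (resp., to the union of $\cZ_t$ and its image under reversal of orientation), where $t$ is the largest value of the allowed parity with $c(t)>m$. All members then satisfy $t(V) \ge n(g-1) - 2m/s$. \qed

\begin{remark}
Let $f \colon \tilde X \to X$ be a cover by a smooth connected curve. Suppose that a family $\cV$ of symplectic bundles over a projective variety $S$ is the direct image of a family $\mathcal{L}$ of line bundles on $\tilde X$, with $S \to \Pic(\tilde X)$ generically finite. Since $c_1(\cV) = 0$, the class $c_1(\mathcal{L})$ has no component in $H^2(S)$. Grothendieck--Riemann--Roch then gives $\mathrm{ch}(\cV) = 2n - \theta\omega$, where $\theta$ is the theta class of $\Pic(\tilde X)$. So $\cV$ is of theta type. In particular, Theorem \ref{mainsymp} (2) applies to families coming from subvarieties of the Prym variety of a smooth spectral curve.
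\end{remark}

\begin{remark} \label{fails}
The condition on the Chern classes in Theorem \ref{mainsymp} (2) cannot be dropped. The affine Grassmannian of $\Sp_{2n}$ contains a Schubert variety of dimension $2n$, formed by the lattices which meet the standard lattice in colength at most one. Such a modification changes $t(V)$ by at most two. Modifying a general bundle at $k$ points, we get a projective family of dimension $m=2nk$, with $\Theta$ ample, on which
\[
t(V) \ \ge \ n(g-1) - \frac{m}{n}.
\]
For $n \ge 2$ and large $k$, this contradicts the conclusion of Theorem \ref{mainsymp} (2).
\end{remark}

\end{document}
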